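\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bR}{\bar{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\Sred}{S_{\mathrm{red}}}
\newcommand{\xm}{\xi_{\mathrm{mid}}}
\newcommand{\tr}[1]{\big\langle\, #1 \,\big\rangle}
\newcommand{\sm}[1]{\big\langle\!\big\langle\, #1 \,\big\rangle\!\big\rangle}

\title{\bf A closed-form master action for the Berkovits formulation\\
and its relation to the Witten formulation\\
of open superstring field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

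\begin{abstract}
The Berkovits formulation of open superstring field theory becomes a regularization of the Witten formulation under partial gauge fixing. At the level of the Batalin--Vilkovisky master action this relation has been known only to cubic order, because the master action of the Berkovits formulation was itself unknown. We construct this master action in closed form for the Neveu--Schwarz sector. It uses the minimal set of ghosts and antifields in the large Hilbert space, it is quadratic in the antifields, and it contains no insertions of $\xi$ or of picture-changing operators. We then carry out the partial gauge fixing to all orders. After a redefinition which leaves the classical string field unchanged, the result is the partially gauge-fixed action of Iimori, Noumi, Okawa, and Torii with the ghost number unrestricted. This proves a conjecture of Berkovits. In the midpoint limit the redefinition becomes trivial at every order, and the cubic term becomes that of the master action in the Witten formulation.
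\end{abstract}

\tableofcontents

\section{Introduction}

The gauge symmetry of covariant string field theory is infinitely reducible, and the reducibility relations hold only on shell. The whole structure is encoded in a solution $S$ of the classical master equation
\begin{equation}
(S,S)=0
\end{equation}
of the Batalin--Vilkovisky formalism~\cite{BV}. In open bosonic string field theory~\cite{Witten:bosonic} one finds $S$ by letting the string field in the cubic action carry every ghost number~\cite{Thorn}. The same prescription formally works in the Witten formulation of open superstring field theory~\cite{Witten:super}, but there two picture-changing operators meet at the string midpoint and the master equation is ill defined~\cite{Wendt}. The Berkovits formulation~\cite{Berkovits:NS} of the Neveu--Schwarz (NS) sector has no such singularity, but for this formulation the prescription fails already in the free theory.

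Iimori, Noumi, Okawa, and Torii~\cite{INOT} related the two superstring formulations. They imposed a condition $\Xi_\lambda\Phi=0$ on the Berkovits string field, with $\Xi_\lambda$ a line integral of the ghost $\xi$, and obtained a regular theory in the small Hilbert space whose cubic vertex tends to Witten's as $\lambda\to0$. They showed that its quartic vertex repairs the four-point amplitude and the gauge invariance at second order in the coupling. The small Hilbert space side is now well understood. Erler, Konopka, and Sachs constructed an action with a cyclic $A_\infty$ structure~\cite{EKS}. It is related to the action of~\cite{INOT} by a field redefinition~\cite{EOT,Erler}, and it has the correct tree amplitudes~\cite{Konopka}.

In these developments the extra gauge symmetry of the large Hilbert space is removed before any ghosts are introduced. To relate the complete gauge structures one needs the master action of the Berkovits formulation itself. Its field content and its quadratic part were found by Kroyter, Okawa, Schnabl, Torii, and Zwiebach~\cite{KOSTZ}. The cubic terms and the first few orders in antifield number were reported by Torii~\cite{Torii}. Iimori and Torii~\cite{IT} extended the partial gauge fixing to the ghosts and related the cubic terms to those of the Witten formulation. Berkovits~\cite{Berkovits:BV} proposed a different description, with constrained antifields and a Dirac antibracket. He derived it from the conventional description in the free theory and conjectured that this derivation extends to the interacting theory, should the conventional master action be found. Master actions with ghosts in the large Hilbert space were later obtained for the $A_\infty$ theory~\cite{Matsunaga,MN}; the solution of~\cite{MN} on the minimal set of fields uses explicit insertions of $\xi$. To our knowledge the problem has remained open for the Berkovits action.

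In this paper we solve this problem and extend the relation of~\cite{INOT,IT} to all orders. Our first result is that the master action of the Berkovits formulation is
\begin{equation}
S=W(G)+\Big\langle\,\theta\;P\Big((QG+\eta_0G)\,G^{-1}-\frac12\,\theta\Big)\Big\rangle\,,
\qquad \theta=G\,\Theta\,G^{-1}\,.
\label{intro-S}
\end{equation}
Here $W$ is the Berkovits action, $G$ is the exponential of the sum of the classical field and all the ghosts, $\Theta$ is the antifield conjugate to $G^{-1}\delta G$, and $P$ keeps the terms of nonnegative picture number. The antibracket is the canonical one, and there are no constraints.

Our second result is the exact reduction of~\eqref{intro-S} to the small Hilbert space. After partial gauge fixing and elimination of auxiliary fields, we are left with one string field $\Psi$ of unrestricted ghost number, with the antibracket of the Witten formulation, and with the master action
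\begin{equation}
\Sred(\Psi)=W\big(\e^{\Xi_\lambda\hPsi}\big)\,.
\label{intro-red}
\end{equation}
The map $\Psi\mapsto\hPsi=\Psi+O(\Psi^2)$ is given by an explicit recursion. It is the identity when the antifields vanish, and it tends to the identity at every order as $\lambda\to0$. We also derive the antibracket proposed in~\cite{Berkovits:BV}. Together these statements prove Berkovits' conjecture. All our results concern the NS sector and the classical master equation.

Several known ideas enter the construction. The ansatz~\eqref{intro-S} was suggested by the correspondence between Chern--Simons theory with a boundary and the Wess--Zumino--Witten (WZW) model~\cite{EMSS}. The differential $Q+\eta_0$ was used in string field theory in~\cite{Berkovits:R,Kroyter}; the democratic theory of~\cite{Kroyter} has a cubic master action with a midpoint insertion. The splitting by $P$ is a Manin triple, and the term quadratic in $\theta$ has the form of the associated Poisson--Lie bivector~\cite{LW}. The proofs below do not rely on these works.

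Section~\ref{sec:review} fixes our conventions and states the problem. Section~\ref{sec:master} proves the master equation for~\eqref{intro-S}. Section~\ref{sec:pgf} treats the partial gauge fixing and the relation to the Witten formulation, and section~\ref{sec:discussion} discusses the scope of the results. The appendix justifies the limit $\lambda\to0$.

\section{The Witten formulation and the Berkovits formulation}
\label{sec:review}

We first collect the algebraic properties of the large Hilbert space, and then recall the two actions and the free master action. We write $\eta$ for $\eta_0$ and $AB$ for the star product. The coupling constant $g$ is set to one. It is restored by multiplying every string field by $g$ and the action by $1/g^2$.

\subsection{The large Hilbert space}
\label{sec:large}

We use the $\xi\eta\phi$ description of the superconformal ghosts~\cite{FMS} with the conventions of~\cite{INOT}. In addition to the world-sheet ghost number $\bg$ and the picture number $\bp$, we introduce
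\begin{equation}
\br=\bg+\bp\,.
\end{equation}
The operators we need carry the following quantum numbers:
\begin{equation}
\begin{array}{c|ccc}
 & Q & \eta & \xi\\ \hline
\bg & 1 & 1 & -1\\
\bp & 0 & -1 & 1\\
\br & 1 & 0 & 0
\end{array}
\end{equation}
The star product is associative, and $\bp$ and $\br$ are additive under it. The operators $Q$ and $\eta$ are nilpotent and anticommuting derivations, so that
\begin{equation}
D=Q+\eta
\end{equation}
is a nilpotent derivation. We denote by $\langle AB\rangle$ the BPZ inner product in the large Hilbert space multiplied by $\iu$, and we call it the trace of $AB$. It is nondegenerate and obeys
\begin{equation}
\tr{AB}=(-1)^{AB}\tr{BA}\,,\qquad \tr{Q(AB)}=\tr{\eta(AB)}=0\,.
\end{equation}
It vanishes unless $AB$ has $\bg=2$ and $\bp=-1$, that is,
\begin{equation}
(\bp,\br)=(-1,1)\,.
\label{selection}
\end{equation}

Let $P$ be the projector onto $\bp\ge0$ and $R$ the projector onto $\br\le0$. The complementary projectors $\bP=1-P$ and $\bR=1-R$ select $\bp\le-1$ and $\br\ge1$. The quantum numbers imply two facts which we will use repeatedly.
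\begin{itemize}
\item[(i)] The image of each of $P$, $\bP$, $R$, $\bR$ is closed under the star product, and a product of two or more states from the same image has vanishing trace. In particular,
\begin{equation}
\tr{A\,PB}=\tr{(\bP A)\,B}\,,\qquad \tr{A\,RB}=\tr{(\bR A)\,B}\,.
\end{equation}
\item[(ii)] $Q$ commutes with $P$, $\eta$ commutes with $R$, and $D$ preserves the images of $\bP$ and $\bR$.
\end{itemize}

The small Hilbert space is the kernel of $\eta$. For the partial gauge fixing we need a Grassmann-odd operator $\Xi$ with the quantum numbers of $\xi$ such that
\begin{equation}
\Xi^2=0\,,\qquad \{\Xi,\eta\}=1\,,\qquad \tr{(\Xi A)\,B}=(-1)^A\tr{A\,\Xi B}\,.
\label{Xi}
\end{equation}
The family introduced in~\cite{INOT},
\begin{equation}
\Xi_\lambda=\sum_{n\in\mathbb{Z}}\e^{-\lambda|n|}(-\iu)^n\,\xi_n\,,\qquad \lambda>0\,,
\label{Xil}
\end{equation}
has these properties. The inner product of states in the small Hilbert space is
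\begin{equation}
\sm{A,B}=\tr{(\Xi A)\,B}\,,
\end{equation}
which does not depend on the choice of $\Xi$.

\subsection{The two actions}

The string field $\Psi$ of the Witten formulation is Grassmann odd, has $\bp=-1$, and lies in the small Hilbert space. The action is
\begin{equation}
S^{\mathrm W}=-\frac12\sm{\Psi,Q\Psi}-\frac13\sm{X_{\mathrm{mid}}\Psi,\Psi^2}\,,
\label{Witten}
\end{equation}
where $X_{\mathrm{mid}}=\{Q,\xm\}$ and $\xm=\xi(\iu)$. The classical field has $\bg=1$. In the formal master action all ghost numbers are present, those with $\bg\le1$ being fields and those with $\bg\ge2$ antifields.

For a Grassmann-even string field $\Phi$ and $G=\e^\Phi$, define
\begin{equation}
J[G]=-(\eta G)\,G^{-1}\,,\qquad W(G)=\int_0^1 dt\,\tr{\Phi\;QJ[\e^{t\Phi}]}\,.
\end{equation}
For $\Phi$ with $\bg=\bp=0$ this is the Berkovits action, written in the form of~\cite{BOZ}. Its gauge symmetry is
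\begin{equation}
\delta G=(Q\epsilon_Q)\,G+G\,(\eta\epsilon_\eta)\,.
\label{gauge}
\end{equation}
We will also evaluate $W$ on string fields with other quantum numbers. The standard formula for the variation~\cite{Berkovits:NS,BOZ},
\begin{equation}
\delta W(G)=\tr{w\;QJ[G]}\,,\qquad w=(\delta G)\,G^{-1}\,,
\label{dW}
\end{equation}
uses only the derivation and trace properties and holds for any Grassmann-even $\Phi$. The current satisfies
\begin{equation}
\eta J+J^2=0\,,\qquad J[G_1G_2]=J[G_1]+G_1\,J[G_2]\,G_1^{-1}\,.
\label{flat}
\end{equation}
We will need the Polyakov--Wiegmann identity~\cite{PW} in the form
\begin{equation}
W(G_1G_2)=W(G_1)+W(G_2)+\tr{J[G_2]\;G_1^{-1}QG_1}\,.
\label{PW}
\end{equation}
To verify it, note that the two sides agree at $G_1=1$. They also have the same variation under $\delta G_1=wG_1$, by~\eqref{dW}, \eqref{flat}, and $\delta(G_1^{-1}QG_1)=G_1^{-1}(Qw)G_1$.

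\subsection{Fields, antifields, and the master equation}

The minimal set of fields of the Berkovits formulation~\cite{KOSTZ} consists of Grassmann-even string fields $\Phi_{(\bg,\bp)}$ with $0\le\bp\le-\bg$. The classical field is $\Phi_{(0,0)}$, and the others are ghosts. The antifields are Grassmann-odd string fields with $1\le-\bp\le\bg-1$. From now on $\Phi$ denotes the sum of all fields and $\Phi^*$ the sum of all antifields. In terms of $\bp$ and $\br$ they fill two opposite quadrants:
\begin{equation}
\Phi\in\calF=\{\bp\ge0,\ \br\le0\}\,,\qquad
\Phi^*\in\calF^*=\{\bp\le-1,\ \br\ge1\}\,.
\end{equation}
The projectors onto $\calF$ and $\calF^*$ are $PR$ and $\bP\bR$. The two spaces are dual to each other under the trace, and $\calF$ is a subalgebra. The kernel of $\bP\bR$ is spanned by the states with $\bp\ge0$ or $\br\le0$. It is orthogonal to $\calF$ and is preserved under multiplication by $\calF$.

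The component fields have spacetime ghost number $-\bg$ in $\Phi$ and $1-\bg$ in $\Phi^*$. All functionals below are formal power series in these component fields.

For a Grassmann-even functional $S$, define $S_*\in\calF$ and $S_\Phi\in\calF^*$ by
\begin{equation}
\delta S=\tr{\delta\Phi^*\,S_*}+\tr{S_\Phi\,\delta\Phi}\,.
\end{equation}
Expand $\Phi=\sum_a e_a\phi^a$ and $\Phi^*=\sum_a\phi^*_ae^a$ in bases with $\langle e^ae_b\rangle=\delta^a_b$. The master equation is then
\begin{equation}
\frac12\,(S,S)=\sum_a\frac{\partial_rS}{\partial\phi^a}\frac{\partial_lS}{\partial\phi^*_a}=\tr{S_\Phi\,S_*}=0\,.
\label{ME}
\end{equation}
We look for a solution which reduces to the Berkovits action at $\Phi^*=0$ and whose quadratic part is the free master action of~\cite{KOSTZ},
\begin{equation}
S_2=-\frac12\tr{\Phi\,Q\eta\Phi}+\tr{\Phi^*D\Phi}\,.
\label{S2}
\end{equation}
The second condition makes the solution proper in the expansion around $\Phi=\Phi^*=0$.

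\section{The master action}
\label{sec:master}

In subsection~\ref{sec:action} we define the action and check its boundary conditions. In subsection~\ref{sec:variation} we calculate its variation. In subsection~\ref{sec:ME} we show that $(S,S)$ is a Chern--Simons functional, which vanishes by gauge invariance.

\subsection{The action and its expansion}
\label{sec:action}

Since $\calF$ is an algebra, the string fields $G=\e^\Phi$ with $\Phi\in\calF$ form a group, and both $G^{-1}\delta G$ and $(\delta G)G^{-1}$ lie in $\calF$. We define $\Theta\in\calF^*$ by requiring
\begin{equation}
\tr{\Theta\,G^{-1}\delta G}=\tr{\Phi^*\,\delta\Phi}
\label{Liouville}
\end{equation}
for all $\delta\Phi\in\calF$. With $\ad_\Phi=[\Phi,\,\cdot\,]$ and $G^{-1}\delta G=\frac{1-\e^{-\ad_\Phi}}{\ad_\Phi}\,\delta\Phi$, this gives
\begin{equation}
\Theta=\bP\bR\;\frac{\ad_\Phi}{\e^{\ad_\Phi}-1}\,\Phi^*\,,\qquad
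\Phi^*=\bP\bR\;\frac{\e^{\ad_\Phi}-1}{\ad_\Phi}\,\Theta\,.
\label{Theta}
\end{equation}
We claim that the master action is
\begin{equation}
\boxed{\;S=W(G)+\tr{\theta\,Pm}-\frac12\tr{\theta\,P\theta}\,,\qquad
\theta=G\,\Theta\,G^{-1}\,,\quad m=(DG)\,G^{-1}\,.\;}
\label{S}
\end{equation}
The projectors are not world-sheet insertions. When $S$ is expanded in the string fields of definite $(\bg,\bp)$, they only specify which star products are to be kept. Every term has spacetime ghost number zero by~\eqref{selection}.

Let us check the boundary conditions. Each term of $W(G)$ contains one $Q$ and one $\eta$. By~\eqref{selection}, the picture numbers of the fields in it add up to zero, and so do their values of $\br$. Since $\Phi\in\calF$, only the classical field contributes:
\begin{equation}
S\big|_{\Phi^*=0}=W(G)=W(G_{\mathrm{cl}})\,,\qquad G_{\mathrm{cl}}=\e^{\Phi_{(0,0)}}\,.
\end{equation}
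To expand the other terms, we use
\begin{equation}
\theta=\Phi^*+\Big(1-\frac12\bP\bR\Big)[\Phi,\Phi^*]+\ldots\,,\qquad
m=D\Phi+\frac12\,[\Phi,D\Phi]+\ldots\,.
\end{equation}
As $P\Phi^*=0$, the quadratic part of $S$ is precisely~\eqref{S2}. Both conditions are therefore satisfied.

Two further terms are instructive. Using $D\Phi=PRD\Phi+\bR Q\Phi+\bP\eta\Phi$, we find the cubic part
\begin{equation}
S_3=\frac16\tr{\eta\Phi\,[\Phi,Q\Phi]}
+\frac12\tr{\Phi^*\big[\Phi,\,\bP\eta\Phi-\bR Q\Phi\big]}
+\tr{\Phi^*\Phi^*\Phi}\,.
\label{S3}
\end{equation}
The last term is the coupling of two antifields found in~\cite{Torii}, with the same coefficient. Next, write $G=G_{\mathrm{cl}}+C_0G_{\mathrm{cl}}+G_{\mathrm{cl}}C_1+\ldots$, where $C_p$ has $(\bg,\bp)=(-1,p)$ and the dots have $\bg\le-2$. The term linear in the $\bg=2$ component of $\Theta$ is
\begin{equation}
\tr{\Theta\;G_{\mathrm{cl}}^{-1}\big((QC_0)\,G_{\mathrm{cl}}+G_{\mathrm{cl}}\,(\eta C_1)\big)}\,,
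\end{equation}
which encodes the full nonlinear gauge transformation~\eqref{gauge}.

\subsection{The variation of the action}
\label{sec:variation}

We split $\theta-m$ according to the picture number,
\begin{equation}
\theta-m=A-U\,,\qquad A=\bP(\theta-m)\,,\qquad U=P(m-\theta)\,,
\label{AU}
\end{equation}
and define
\begin{equation}
F=DA+A^2\,,\qquad Z=R\,(G^{-1}UG)\,.
\end{equation}
The string fields $A$, $U$, and $Z$ are Grassmann odd. Since $G^{-1}UG$ has $\bp\ge0$, we have $Z\in\calF$. We now show that
\begin{equation}
\delta S=\tr{\delta\Theta\;Z}+\tr{w\,F}\,,\qquad w=(\delta G)\,G^{-1}\in\calF\,.
\label{dS}
\end{equation}

Let $n=(\eta G)G^{-1}$. It has $\br\le0$, while $m-n=(QG)G^{-1}$ has $\bp\ge0$. Hence
\begin{equation}
\bP m=\bP n\,,\qquad \bP\theta=A+\bP n\,.
\label{Pm}
\end{equation}
The variations of $\theta$ and $m$ are
\begin{equation}
\delta\theta=G\,\delta\Theta\,G^{-1}+[w,\theta]\,,\qquad \delta m=Dw+[w,m]\,.
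\end{equation}
Because $\theta$ is Grassmann odd, property (i) gives
\begin{equation}
\delta\tr{\theta\,P\theta}=\tr{\delta\theta\,(P-\bP)\theta}=2\tr{\delta\theta\,P\theta}-\tr{\delta\theta\;\theta}\,.
\end{equation}
Together with~\eqref{dW} this yields
\begin{equation}
\delta S=-\tr{w\,Qn}+\tr{\delta\theta\;U}+\frac12\tr{\delta\theta\;\theta}+\tr{(\bP\theta)\,\delta m}\,.
\end{equation}
We evaluate the last three terms by cyclicity and integration by parts:
\begin{subequations}
\begin{align}
\tr{\delta\theta\;U}&=\tr{\delta\Theta\;Z}+\tr{w\,\{\theta,U\}}\,,\\
\frac12\tr{\delta\theta\;\theta}&=\tr{w\,\theta^2}\,,\\
\tr{(\bP\theta)\,\delta m}&=\tr{w\,\big(D\bP\theta-\{m,\bP\theta\}\big)}\,.
\end{align}
\end{subequations}
In the first line we used $\delta\Theta=\bR\,\delta\Theta$, and in the second $\langle\delta\Theta\,\Theta\rangle=0$. Thus $\delta S=\langle\delta\Theta\,Z\rangle+\langle w\,Y\rangle$ with
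\begin{equation}
Y=-Qn+\{\theta,U\}+\theta^2+D\bP\theta-\{m,\bP\theta\}\,.
\end{equation}
We substitute $\bP\theta=A+\bP n$ and use the following consequences of~\eqref{AU} and~\eqref{Pm}:
\begin{subequations}
\begin{align}
\{\theta,U\}+\theta^2-\{m,A\}&=A^2-U^2+m^2\,,\\
m^2-\{m,\bP n\}&=(Pm)^2-(\bP n)^2\,,\\
D\bP n-Qn&=\eta\bP n-QPn\,.
\end{align}
\end{subequations}
The result is
\begin{equation}
Y=F+\Big[(Pm)^2-U^2-QPn\Big]+\Big[\eta\bP n-(\bP n)^2\Big]\,.
\end{equation}
The first square bracket has $\bp\ge0$ and the second has $\br\le0$. Both are orthogonal to $w\in\calF$, which proves~\eqref{dS}.

\subsection{The master equation}
\label{sec:ME}

It is convenient to evaluate the antibracket in the variables
\begin{equation}
\varphi=G-1\in\calF\,,\qquad \varphi^*=\bP\bR\,(\Theta\,G^{-1})\in\calF^*\,.
\end{equation}
By~\eqref{Liouville} we have $\langle\varphi^*\delta\varphi\rangle=\langle\Phi^*\delta\Phi\rangle$. The change of variables is therefore canonical, and~\eqref{ME} keeps its form. The inverse relation is $\Theta=\bP\bR\,(\varphi^*G)$. Since $Z$ and $(G^{-1}\delta\varphi)Z$ belong to $\calF$, we find
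\begin{equation}
\tr{\delta\Theta\;Z}=\tr{\delta\varphi^*\,GZ}+\tr{\Theta\,(G^{-1}\delta\varphi)\,Z}
=\tr{\delta\varphi^*\,GZ}-\tr{Z\,\Theta\,G^{-1}\delta\varphi}\,.
\end{equation}
The variation~\eqref{dS} becomes
\begin{equation}
\delta S=\tr{\delta\varphi^*\,GZ}+\tr{\big(G^{-1}FG-Z\,\Theta\big)\,G^{-1}\delta\varphi}\,.
\end{equation}
According to~\eqref{ME}, we obtain $\frac12(S,S)$ by replacing $\delta\varphi$ in the second term with $GZ\in\calF$:
\begin{equation}
\frac12\,(S,S)=\tr{G^{-1}FG\;Z}-\tr{\Theta\,Z^2}\,.
\label{SS1}
\end{equation}

Now regard $A$ as a connection for the differential $D$, with curvature $F$. By~\eqref{AU}, its gauge transform by $G$ is
\begin{equation}
A^G=G^{-1}DG+G^{-1}AG=\Theta+G^{-1}UG=B+Z\,,
\end{equation}
where
\begin{equation}
B=\Theta+\bR\,(G^{-1}UG)
\end{equation}
has $\br\ge1$. The curvature of $A^G$ is
\begin{equation}
G^{-1}FG=DB+B^2+DZ+\{B,Z\}+Z^2\,.
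\label{curv}
\end{equation}
Since $Z\in\calF$, and since $B-\Theta$ has $\bp\ge0$, properties (i) and (ii) give
\begin{equation}
\tr{Z\,QZ}=\tr{Z\,\eta Z}=\tr{Z^3}=0\,,\qquad \tr{\Theta\,Z^2}=\tr{B\,Z^2}\,.
\label{Zids}
\end{equation}
Inserting~\eqref{curv} and~\eqref{Zids} into~\eqref{SS1}, we obtain
\begin{equation}
\frac12\,(S,S)=\tr{(DB+B^2)\,Z}+\tr{B\,Z^2}\,.
\label{SS2}
\end{equation}

Let us compare this with the Chern--Simons functional of a Grassmann-odd string field $V$,
\begin{equation}
I(V)=\frac12\tr{V\,DV}+\frac13\tr{V^3}\,.
\end{equation}
Expanding $I(B+Z)$ and using~\eqref{Zids}, we see that~\eqref{SS2} can be written as
\begin{equation}
\frac12\,(S,S)=I(A^G)-I(B)\,.
\end{equation}
The functional $I$ is gauge invariant. Indeed, let $A_t$ be the transform of $A$ by $\e^{t\Phi}$, and let $F_t$ be its curvature. The Bianchi identity gives
\begin{equation}
\frac{d}{dt}\,I(A_t)=\tr{\big(D\Phi+[A_t,\Phi]\big)F_t}=-\tr{\Phi\,\big(DF_t+[A_t,F_t]\big)}=0\,.
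\end{equation}
Therefore
\begin{equation}
\frac12\,(S,S)=I(A)-I(B)\,.
\end{equation}
By (ii), $A$ and $DA$ lie in the image of $\bP$, so that $I(A)=0$ by (i). Likewise $B$ and $DB$ lie in the image of $\bR$, so that $I(B)=0$. We conclude that
\begin{equation}
(S,S)=0\,.
\end{equation}
This completes the proof that~\eqref{S} is a master action for the Berkovits formulation.

\section{Partial gauge fixing}
\label{sec:pgf}

We now reduce~\eqref{S} to the small Hilbert space. We set up the reduction in subsection~\ref{sec:strategy} and solve it exactly in subsection~\ref{sec:solution}. In subsection~\ref{sec:conjecture} we compare the result with the action of~\cite{INOT} and with the constrained description of~\cite{Berkovits:BV}. Up to that point $\Xi$ is any operator satisfying~\eqref{Xi}. In subsection~\ref{sec:Witten} we choose $\Xi=\Xi_\lambda$ and consider the midpoint limit.

\subsection{The strategy}
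\label{sec:strategy}

Let $\Phi_p$ and $\Phi^*_p$ denote the parts of $\Phi$ and $\Phi^*$ with picture number $p$. The operators $\eta\Xi$ and $\Xi\eta$ are complementary projectors. They preserve $\bp$ and $\br$, and the trace pairs the image of one only with the image of the other. We use them to divide the variables into three groups:
\begin{subequations}
\begin{align}
\Psi&:\quad \Psi_-=\eta\Phi_0\,,\qquad \Psi_+=-\eta\Xi\,\Phi^*_{-1}\,,\\
\sigma&:\quad \eta\Xi\,\Phi_p\ \ (p\ge0)\,,\qquad \eta\Xi\,\Phi^*_{-1-p}\ \ (p\ge1)\,,\\
\chi&:\quad \Xi\eta\,\Phi^*_{-1-p}\ \ (p\ge0)\,,\qquad \Xi\eta\,\Phi_p\ \ (p\ge1)\,.
\end{align}
\end{subequations}
The variables $\sigma$ are canonically conjugate to the variables $\chi$, in the order listed. The string fields $\Psi_\mp$ lie in the small Hilbert space at $\bp=-1$, with $\bg\le1$ for $\Psi_-$ and $\bg\ge2$ for $\Psi_+$. Their contribution to $\langle\Phi^*\delta\Phi\rangle$ is
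\begin{equation}
-\tr{\Psi_+\,\Xi\,\delta\Psi_-}=\sm{\Psi_+,\delta\Psi_-}\,.
\label{smallLiouville}
\end{equation}
Thus $\Psi=\Psi_-+\Psi_+$ has the field content and the antibracket of the Witten formulation.

We impose $\sigma=0$, or equivalently
\begin{equation}
\Xi\Phi=0\,,\qquad \Xi\Phi^*_p=0\quad(p\le-2)\,.
\label{pgf}
\end{equation}
On the classical field this is the condition of~\cite{INOT}. For $\Xi=\xi_0$ it is the gauge used for the free theory in~\cite{Berkovits:BV}. The equations of motion of $\chi$ are
\begin{subequations}
\label{aux}
\begin{align}
\Xi\,S_*&=0\,,\label{aux1}\\
\Xi\,(S_\Phi)_{-1-p}&=0\qquad(p\ge1)\,.\label{aux2}
\end{align}
\end{subequations}
Using~\eqref{S2} and~\eqref{pgf}, we can write them as
\begin{subequations}
\begin{align}
\Phi_{p+1}&=-\Xi RQ\,\Phi_p+\ldots\qquad(p\ge0)\,,\label{rec1}\\
\Xi\eta\,\Phi^*_{-p}&=-\Xi Q\,\Phi^*_{-p-1}+\ldots\qquad(p\ge1)\,,\label{rec2}
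\end{align}
\end{subequations}
where the dots stand for nonlinear terms. The linear terms preserve $\bg$, and only finitely many pictures occur at each $\bg$. At each order in $\Psi$, we can therefore solve~\eqref{rec1} starting from $\Phi_0=\Xi\Psi_-$, and~\eqref{rec2} starting from the lowest picture. Hence the variables $\chi$ are auxiliary: the equations~\eqref{aux} have a unique power series solution $\chi(\Psi)$ without a constant term.

The reduced action is defined by
\begin{equation}
\Sred(\Psi)=S\big|_{\sigma=0,\ \chi=\chi(\Psi)}\,.
\end{equation}
It satisfies the master equation in the small Hilbert space,
\begin{equation}
(\Sred,\Sred)=0\,.
\label{MEred}
\end{equation}
To see this, evaluate $(S,S)=0$ at $\sigma=0$ and $\chi=\chi(\Psi)$. Every term from the conjugate pairs $(\sigma,\chi)$ contains a factor $\partial S/\partial\chi$ and drops out. In the remaining terms $\partial S/\partial\Psi$ equals $\partial\Sred/\partial\Psi$, again because $\partial S/\partial\chi=0$.

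\subsection{Elimination of the auxiliary fields}
\label{sec:solution}

Since the solution of~\eqref{aux} is unique, it suffices to exhibit one. Let $\Upsilon$ be a Grassmann-odd string field in the small Hilbert space with $\bp=-1$ and $\bg\ge2$, and set
\begin{equation}
G_0=\e^{\Phi_0}=\e^{\Xi\Psi_-}\,,\qquad H=\e^{\Xi\Upsilon}\,.
\end{equation}
The string field $\Xi\Upsilon$ has $\bp=0$ and $\br\ge1$. Thus $J[H]$ has $\bp=-1$ and $\br\ge1$, and it belongs to $\calF^*$. Our ansatz is
\begin{equation}
\Theta=J[H]\,.
\label{ansatz}
\end{equation}
If one of $\Theta$ and $\Phi^*$ has only a $\bp=-1$ part, then so does the other, and $\bP$ removes from~\eqref{Theta} every term containing $\Phi_p$ with $p\ge1$. The ansatz is therefore equivalent to
\begin{equation}
\Phi^*_{-1}=\bR\;\frac{\e^{\ad_{\Phi_0}}-1}{\ad_{\Phi_0}}\,J[H]\,,\qquad \Phi^*_p=0\quad(p\le-2)\,,
\end{equation}
which is compatible with~\eqref{pgf}. We fix $\Upsilon$ by demanding that $\Psi_+$ take its prescribed value:
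\begin{equation}
\Psi_+=-\eta\Xi\,\bR\;\frac{\e^{\ad_{\Xi\Psi_-}}-1}{\ad_{\Xi\Psi_-}}\;J\big[\e^{\Xi\Upsilon}\big]\,.
\label{Upsilon}
\end{equation}
The right-hand side is $\Upsilon$ plus nonlinear terms, each of which contains $\Upsilon$. Hence~\eqref{Upsilon} determines $\Upsilon(\Psi)$ recursively, and $\Upsilon=0$ when $\Psi_+=0$.

Let us keep the fields $\Phi_p$ with $p\ge1$ arbitrary for the moment. They drop out of $A=\bP(\theta-n)$ because of the projector, and~\eqref{flat} gives
\begin{equation}
A=G_0\,J[H]\,G_0^{-1}+J[G_0]=J[G_0H]\,,\qquad F=QJ[G_0H]\,.
\end{equation}
In particular, $F$ has only a $\bp=-1$ part. Now vary $\Phi_p$ with $p\ge1$ at fixed $\Phi^*$. Then $\delta\Theta=0$ and $w$ has $\bp\ge1$, so that~\eqref{dS} gives
\begin{equation}
\delta S=\tr{w\,F}=0\,.
\label{indep}
\end{equation}
Thus~\eqref{aux2} holds for any values of these fields. We choose them by the recursion~\eqref{rec1}, so that~\eqref{aux1} holds as well. This is the required solution.

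We do not need the outcome of that recursion. By~\eqref{indep} the action on the ansatz does not depend on $\Phi_p$ with $p\ge1$, and we may set these fields to zero when we evaluate it. Then $P\theta=0$ and $Pm=(QG_0)G_0^{-1}$, and~\eqref{S} becomes
\begin{equation}
\Sred=W(G_0)+\tr{J[H]\;G_0^{-1}QG_0}\,.
\end{equation}
Each term of $W(H)$ has $\br\ge3$, so that $W(H)=0$. The identity~\eqref{PW} now gives
\begin{equation}
\Sred=W(K)\,,\qquad K=G_0H=\e^{\Xi\Psi_-}\,\e^{\Xi\Upsilon}\,.
\label{SredK}
\end{equation}
The fields and the antifields have combined into a single group element of picture number zero and unrestricted ghost number.

\subsection{The action and the antibracket under the partial gauge fixing}
\label{sec:conjecture}

We next bring~\eqref{SredK} to the form used in~\cite{INOT}. Define $\hPsi$, in the small Hilbert space with $\bp=-1$, by
\begin{equation}
\eta\Xi\,J\big[\e^{\Xi\hPsi}\big]=\eta\Xi\,J[K]\,.
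\label{hatPsi}
\end{equation}
To lowest order this reads $\hPsi=\Psi$, so it recursively defines an invertible change of variables. Any $J$ with $\eta J+J^2=0$ obeys $J=\eta\Xi J-\Xi(J^2)$ and is thus determined by $\eta\Xi J$. Hence~\eqref{hatPsi} implies $J[\e^{\Xi\hPsi}]=J[K]$, and by~\eqref{flat}
\begin{equation}
\e^{\Xi\hPsi}=K\,u\,,\qquad \eta u=0\,.
\label{Ku}
\end{equation}
Since $\eta\log u=0$, both $J[u]$ and $W(u)$ vanish. Using~\eqref{PW} once more, we arrive at
\begin{equation}
\boxed{\;\Sred=W\big(\e^{\Xi\hPsi}\big)\,.\;}
\label{Sred}
\end{equation}
This is the action of~\cite{INOT} with the ghost number unrestricted. When $\Psi_+=0$ we have $H=1$ and $\hPsi=\Psi_-$. The classical part of $\Sred(\Psi)$ is therefore exactly the action of~\cite{INOT}, in the same variable.

It remains to express the antibracket in terms of $K$. Let $\delta_1$ and $\delta_2$ be commuting Grassmann-even variations of $\Psi$. The antibracket is the inverse of the odd symplectic form
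\begin{equation}
\omega(\delta_1,\delta_2)=\sm{\delta_1\Psi_+,\delta_2\Psi_-}-\sm{\delta_2\Psi_+,\delta_1\Psi_-}=\sm{\delta_1\Psi,\delta_2\Psi}\,.
\end{equation}
We will show that
\begin{equation}
\omega(\delta_1,\delta_2)=\tr{(K^{-1}\delta_1K)\;\eta\,(K^{-1}\delta_2K)}\,.
\label{omega}
\end{equation}
Put $v_i=G_0^{-1}\delta_iG_0$ and $y_i=(\delta_iH)H^{-1}$. On our solution, \eqref{Liouville} and~\eqref{smallLiouville} give $\sm{\Psi_+,\delta_i\Psi_-}=\langle\Theta\,v_i\rangle$. With $\delta_1v_2-\delta_2v_1=-[v_1,v_2]$, we obtain
\begin{equation}
\omega(\delta_1,\delta_2)=\tr{\delta_1\Theta\;v_2}-\tr{\delta_2\Theta\;v_1}-\tr{\Theta\,[v_1,v_2]}\,.
\label{omega1}
\end{equation}
On the other hand, let $\nabla=\eta+[\Theta,\,\cdot\,]$. It follows from~\eqref{ansatz} that
\begin{equation}
K^{-1}\delta_iK=H^{-1}(v_i+y_i)H\,,\qquad
\eta\,(H^{-1}VH)=H^{-1}(\nabla V)H\,,\qquad
\delta_i\Theta=-\nabla y_i
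\end{equation}
for Grassmann-even $V$. The right-hand side of~\eqref{omega} is thus $\langle(v_1+y_1)\nabla(v_2+y_2)\rangle$. Since $v_i$ has $\br\le0$ and $y_i$ has $\br\ge1$, its four terms are
\begin{equation}
\begin{aligned}
\tr{y_1\nabla v_2}&=\tr{\delta_1\Theta\;v_2}\,,&\qquad
\tr{v_1\nabla y_2}&=-\tr{\delta_2\Theta\;v_1}\,,\\
\tr{v_1\nabla v_2}&=-\tr{\Theta\,[v_1,v_2]}\,,&
\tr{y_1\nabla y_2}&=0\,.
\end{aligned}
\end{equation}
Their sum is~\eqref{omega1}, which proves~\eqref{omega}.

Under $K\to Ku$ with $\eta u=0$, the string field $K^{-1}\delta K$ is conjugated by $u$ and shifted by the $\eta$-closed state $u^{-1}\delta u$. This leaves~\eqref{omega} unchanged, even when $u$ depends on the fields. Both the action and the symplectic form are therefore defined on group elements of picture number zero modulo $K\to Ku$. By the argument leading to~\eqref{Ku}, these classes are labeled by $J=J[K]$, and each of them contains exactly one element of the form $\e^{\Xi\hPsi}$.

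For a constant Grassmann-even string field $x$ with $\bp=0$, consider $\delta_xK=xK$. Using $\delta J=-K\,\eta(K^{-1}\delta K)\,K^{-1}$ in~\eqref{omega}, we find
\begin{equation}
\omega(\delta_x,\delta)=-\delta\tr{xJ}\,,\qquad \delta_xJ=-\eta x-[J,x]\,.
\end{equation}
Thus $\langle xJ\rangle$ generates $\delta_x$. Up to the overall sign convention, the antibracket of $\langle x_1J\rangle$ and $\langle x_2J\rangle$ is
\begin{equation}
\omega(\delta_{x_1},\delta_{x_2})=\tr{x_1\,\eta x_2}-\tr{J\,[x_1,x_2]}\,.
\label{KM}
\end{equation}

The constrained description of~\cite{Berkovits:BV} consists of the action $W$ for a string field of picture number zero and unrestricted ghost number, the redundancy $K\to Ku$, and an antibracket of Kac--Moody type for the current. These are~\eqref{SredK}, \eqref{Ku}, and, up to normalization conventions, \eqref{KM}. We have derived them from the conventional master action by partial gauge fixing and elimination of auxiliary fields, as conjectured in section~4.4 of~\cite{Berkovits:BV}.

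\subsection{Relation to the Witten formulation}
\label{sec:Witten}

Let us finally set $\Xi=\Xi_\lambda$. The limit $\lambda\to0$ is understood for each order in $\Psi$ separately, with the multilinear terms evaluated on Fock-space states.

The equations~\eqref{Upsilon} and~\eqref{hatPsi} which define $\hPsi(\Psi)$ do not contain $Q$, so no picture-changing operators appear in them. We show in the appendix that any such expression has a limit, which is obtained by replacing $\Xi_\lambda$ with $\xm$ and using
\begin{equation}
(\xm V_1)V_2=(-1)^{V_1}V_1(\xm V_2)=\xm(V_1V_2)\,,\qquad \xm^2=0\,.
\label{mid}
\end{equation}
Every nonlinear term on which $\eta\Xi$ acts in~\eqref{Upsilon} then contains a factor of $\xm$ and is annihilated. Hence $\Upsilon\to\Psi_+$, and
\begin{equation}
K\ \to\ (1+\xm\Psi_-)(1+\xm\Psi_+)=1+\xm\Psi=\e^{\xm\Psi}\,.
\end{equation}
It follows from~\eqref{hatPsi} that
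\begin{equation}
\lim_{\lambda\to0}\hPsi=\Psi\qquad\text{at every order in }\Psi\,.
\label{limit}
\end{equation}

Writing $\hPsi=\Psi+\hPsi^{(2)}+O(\Psi^3)$ and $\mathcal{X}_\lambda=\{Q,\Xi_\lambda\}$, we expand~\eqref{Sred} with the help of the first terms of~\eqref{S2} and~\eqref{S3}:
\begin{equation}
\begin{split}
\Sred={}&-\frac12\sm{\Psi,Q\Psi}-\frac13\sm{\mathcal{X}_\lambda\Psi,\Psi^2}\\
&-\frac16\tr{\Psi\,[\Xi_\lambda\Psi,\Xi_\lambda Q\Psi]}-\sm{\hPsi^{(2)},Q\Psi}+O(\Psi^4)\,.
\end{split}
\label{cubiclimit}
\end{equation}
The two cubic terms in the second line vanish in the limit by~\eqref{mid} and~\eqref{limit}. The first line tends to the master action~\eqref{Witten} of the Witten formulation, in agreement with~\cite{INOT,IT}.

The full action does not have a limit: its quartic term at $\bg=1$ is the one shown in~\cite{INOT} to diverge as $1/\lambda$. The higher vertices are the counterterms which the Witten formulation lacks. Equation~\eqref{Sred} gives them at all orders and for all ghost numbers, and with these vertices the master equation~\eqref{MEred} holds exactly for every $\lambda>0$.

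\section{Discussion}
\label{sec:discussion}

The ghosts of the Berkovits formulation look complicated when they are listed by ghost number and picture number. In terms of $\bp$ and $\br$ they fill a quadrant and generate a group, and the antifields are the momenta on this group. In these variables the expansion in antifields stops at second order. The master equation reduces to the gauge invariance of the Chern--Simons functional, applied to a connection with $\bp\le-1$.

Section~\ref{sec:master} uses only an associative product, two anticommuting nilpotent derivations, and a trace with the selection rule~\eqref{selection}. It does not use $\Xi$ or the triviality of any cohomology. The formula~\eqref{S} therefore applies to any WZW-like theory with these properties. As noted in~\cite{Berkovits:BV}, the same classical action describes the open $N=2$ string and the hybrid formalism. The obstruction to a master action without $\xi$ reported in~\cite{MN} concerns a different classical action, namely the $A_\infty$ action lifted to the large Hilbert space. Our result shows that there is no such obstruction for the Berkovits action.

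Two questions are left open. First, we have not addressed the quantum master equation, and we have eliminated the auxiliary fields by their classical equations. The action~\eqref{S} does supply all the ghost vertices needed to begin a study of loops with the propagators of~\cite{KOSTZ}, including those which contain no picture-changing operators. Second, we have not included the Ramond sector of the complete action of~\cite{KO}. The trace pairs picture number $-1/2$ with itself, so that no projector defined by the picture number alone has property (i), and a further ingredient is required.

\appendix

\section{The midpoint limit}

The operator~\eqref{Xil} is an average of $\xi$ over the unit circle with the Poisson kernel:
\begin{equation}
\Xi_\lambda=\int_{-\pi}^{\pi}d\mu_\lambda(\alpha)\;\xi(\iu\,\e^{\iu\alpha})\,,\qquad
d\mu_\lambda(\alpha)=\frac{\sinh\lambda}{\cosh\lambda-\cos\alpha}\,\frac{d\alpha}{2\pi}\,.
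\end{equation}
The measure $\mu_\lambda$ is positive, has total weight one, and converges weakly to the delta measure at $\alpha=0$ as $\lambda\to0$.

Consider a multilinear expression built from Fock-space states of definite ghost number by means of the star product, $\eta$, $\bR$, and $k$ operators $\Xi_\lambda$. Each $\bR$ acts as zero or one. Each $\eta$ can be moved onto the states by the Leibniz rule and $\{\eta,\Xi_\lambda\}=1$, and these relations hold for $\xm$ as well. We may thus assume that only star products and $\Xi_\lambda$ appear.

The inner product of such an expression with a Fock-space state takes the form
\begin{equation}
\int d\mu_\lambda(\alpha_1)\cdots d\mu_\lambda(\alpha_k)\;f(\alpha_1,\ldots,\alpha_k)\,,
\label{average}
\end{equation}
where $f$ is independent of $\lambda$. It is a correlation function on the disk obtained by gluing the half-disks of the external states. The $k$ insertions of $\xi$ lie on the gluing lines or on their mirror images under the doubling trick, and these lines stay away from the punctures. The field $\xi$ is primary of weight zero, so no conformal factor arises at the midpoint. Its operator product with itself is regular. Hence $f$ is continuous on the compact domain of integration, and~\eqref{average} tends to $f(0,\ldots,0)$.

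At this point all the insertions lie at the common midpoint. The limit is therefore obtained by the replacement $\Xi_\lambda\to\xm$ with the rules~\eqref{mid}, and it vanishes for $k\ge2$. The same argument applies to a single insertion of $\mathcal{X}_\lambda$ in a correlation function of the small Hilbert space, because the picture-changing operator is also primary of weight zero. This gives the limit of the first line of~\eqref{cubiclimit}.

\end{document}
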